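\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Lower Bounds for Bandwidth on\\ Trees of Small Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how much time is needed to compute the bandwidth of an $N$-vertex tree, up to a factor $N^{o(1)}$ in the exponent and assuming the Satisfiability Hypothesis. Through two auxiliary problems, {\sc Set Crafting} and {\sc Forest Crafting}, we turn a {\sc 3-Satisfiability} instance of size $n$ into a tree with $O(n\log^2 n)$ vertices and diameter $21$. Under the hypothesis, this rules out $2^{O(N^{1-\epsilon})}$-time algorithms for {\sc Bandwidth} on such trees. The same bound holds on trees of pathwidth $2$.

The construction also shows that {\sc Bandwidth} is NP-complete on trees of treedepth $5$. Unless $\mathrm{P}=\mathrm{NP}$, the problem is therefore not in XP when parameterized by treedepth, which answers a question of Gima, Kim, K\"ohler, Melissinos and Vasilakis.

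On the positive side, we solve {\sc Bandwidth} in $2^{o(N)}$ time on every class of bounded treedepth.
\end{abstract}

\section{Introduction}

A hard graph problem usually becomes easy on trees, and on planar graphs the exponent of its running time usually drops to about $\sqrt N$. {\sc Bandwidth} is a classical exception to the first rule. It is NP-complete \cite{papadimitriou}, and remains so on trees of maximum degree $3$ \cite{ggjk} and on paths with attached hairs of length at most $3$ \cite{monien}. To our knowledge, it was not known whether it is also an exception to the second. The problem can be solved in $O(4.383^N)$ time in general \cite{cp-exact}, and in $2^{N+o(N)}$ time on trees and on $H$-minor free graphs \cite{amini}. The reductions to trees that we know of \cite{dregi,ggjk,gima-gap,monien} give at least a quadratic blow-up when started from {\sc 3-Satisfiability}, so they leave room for an exponent near $\sqrt N$.

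These reductions also produce trees whose diameter grows with the instance. Trees of diameter at most $4$ can be handled in polynomial time \cite{bilinski}. {\sc Bandwidth} is fixed-parameter tractable in the vertex cover number \cite{fellows}, and it is W[1]-hard in the treedepth, even on trees \cite{gima-gap}. Gima, Kim, K\"ohler, Melissinos and Vasilakis \cite{gima-cvd} leave open whether it is in XP for treedepth, that is, polynomial for each fixed value.

We answer both questions. Our starting point is the {\sc String Crafting} method of Bodlaender and van der Zanden \cite{crafting}, which builds on their work with Nederlof \cite{bnz}. It gives each object of an instance a name of logarithmic length, and writes this name together with its complement. A problem that can only test whether one thing fits inside another can then test names for equality, at a logarithmic cost in size. The bounds in \cite{crafting} were stated under the Exponential Time Hypothesis, which has since been refuted (see \cite{sh}). Reductions of near-linear size remain meaningful under the weaker Satisfiability Hypothesis (SH) \cite{sh,stearns}, and this is the assumption we use.

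In \cite{crafting}, the instance is spread out along a long path. This is not an option here. Bandwidth $b$ can be tested in $N^{O(b)}$ time \cite{saxe}, so the hard instances must have $b=N^{1-o(1)}$, and their layouts are only $N^{o(1)}$ edge lengths long. We therefore cut the layout into rows of length $b$, as the algorithm of Cygan and Pilipczuk \cite{cp-faster} does, and encode a permutation in the order of the columns. Each row then checks one inequality on all prefixes of the permutation. The problem {\sc Forest Crafting} describes these checks. With one row for each bit of a name and of its complement, we obtain trees of pathwidth $2$ and logarithmic diameter. By also letting the permutation compare names one bit at a time, we reduce the number of rows to a constant.

As a result, SH excludes $2^{O(N^{1-\epsilon})}$-time algorithms on trees of diameter $21$ and on trees of pathwidth $2$, and {\sc Bandwidth} is NP-complete on trees of treedepth $5$ and diameter $13$. The exponent $1$ is optimal by the algorithms above. For bounded treedepth we improve those algorithms to $2^{o(N)}$ time.

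\section{Preliminaries}

\paragraph*{Forests and Treedepth.}
In a rooted forest, the roots have \emph{level} $1$, and every node counts as its own ancestor and descendant. An \emph{elimination forest} of a graph $G$ is a rooted forest on $V(G)$ such that each edge of $G$ joins a vertex to one of its ancestors. The \emph{treedepth} of $G$ is the least number of levels of such a forest. A path on $n$ vertices has treedepth $\lceil\log_2(n+1)\rceil$, and trees of bounded diameter have bounded treedepth. A \emph{caterpillar} is a path with leaves attached to it; it has pathwidth at most $1$.

\paragraph*{Layouts.}
A \emph{$b$-layout} of $G$ assigns distinct integer \emph{positions} to the vertices, so that adjacent vertices are at most $b$ apart. {\sc Bandwidth} asks, given $G$ and $b$, whether a $b$-layout exists. Closing gaps stretches no edge, so one may equivalently require the positions to be $1,\ldots,|V(G)|$.

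\paragraph*{Rows and Times.}
Fix $b$. A position $i\geq1$ has \emph{row} $r=\lceil i/b\rceil$ and \emph{time} $rb-i\in\{0,\ldots,b-1\}$. Positions in the same row are less than $b$ apart, and positions whose rows differ by two or more are more than $b$ apart. For consecutive rows we have the following rule:
\begin{quote}
$(\ast)$ Time $\tau$ in row $r$ and time $\tau'$ in row $r+1$ are $b+\tau-\tau'$ apart. They can hold adjacent vertices exactly when $\tau\leq\tau'$.
\end{quote}

\paragraph*{The Satisfiability Hypothesis.}
The \emph{size} $n$ of a formula is its number of variables plus its number of clauses. We use SH in the following form, which is equivalent to that of Stearns and Hunt \cite{sh,stearns}: there is no $\epsilon>0$ for which {\sc 3-Satisfiability} can be solved in $2^{O(n^{1-\epsilon})}$ time.

\section{Set Crafting and Forest Crafting}

Our first problem is an unordered relative of {\sc String Crafting}.

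\begin{verse}
{\sc Set Crafting}\\
{\bf Given:} Sets $s_1,\ldots,s_m$ of size $3q$ and sets $t_1,\ldots,t_{3m}$ of size $q$, all contained in a set of \emph{letters} $\{1,\ldots,k\}$.\\
{\bf Question:} Is there a permutation $\Pi$ of $\{1,\ldots,3m\}$ such that $s_i=t_{\Pi(3i-2)}\cup t_{\Pi(3i-1)}\cup t_{\Pi(3i)}$ for all $i$?
\end{verse}

The sizes force each of these unions to be disjoint.

\begin{theorem}\label{thm:set}
A {\sc 3-Satisfiability} instance of size $n$ can be transformed in polynomial time into an equivalent {\sc Set Crafting} instance with $m=O(n)$ and $q,k=O(\log n)$.
\end{theorem}

\begin{proof}
We pass through {\sc 3-Dimensional Matching}. There, the elements are divided into classes $0,1,2$ (taken modulo $3$), every given triple has one element from each class, and we look for triples that cover each element exactly once.

The first step is the reduction in \cite{gj}, with a standard modification that keeps its size linear. For a variable with $d\geq1$ occurrences, create elements $g_1,\ldots,g_{2d}$, alternately in classes $0$ and $1$, and \emph{tips} $h_1,\ldots,h_{2d}$ in class $2$. Add the triples $\{g_i,g_{i+1},h_i\}$, with indices modulo $2d$. To cover each $g_i$ once, we must take either all triples with odd $i$ (true) or all with even $i$ (false). The $i^{\rm th}$ occurrence of the variable is assigned the tip $h_{2i}$ if it is positive, and $h_{2i-1}$ if it is negative. This tip is left uncovered exactly when the literal is true. Each clause gets two new elements, in classes $0$ and $1$, and these form a triple with the tip of each of its literals. The formula is satisfiable if and only if some disjoint triples cover all elements other than tips.

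Now take three copies of this system, with the classes shifted by $0$, $1$ and $2$. For each tip, add a triple consisting of its three copies. Given a satisfying assignment, we make the same choices in all copies and cover the remaining tips with the new triples. Conversely, an exact cover restricts to disjoint triples of the first copy that cover all its elements other than tips. We obtain an equivalent instance with $m=O(n)$ triples, in which each element lies in some triple.

In the second step we name the elements. Let $\ell=\lceil\log_2 m\rceil$, and give the elements of each class distinct $\ell$-bit numbers. The letters are the tuples $(c,i,\beta)$ with $c\in\{0,1,2\}$, $1\leq i\leq\ell$ and $\beta\in\{0,1\}$, together with three \emph{flags} $\phi_0,\phi_1,\phi_2$. For an element $e$ of class $c$ with bits $\beta_1,\ldots,\beta_\ell$, let
\[ id(e)=\{(c,i,\beta_i):1\leq i\leq\ell\}. \]
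This is the identifier of \cite{crafting}, read as a set: it marks the ones of the number and the ones of its complement. We create the following sets, with $q=\ell+1$ and $k=6\ell+3$.
\begin{itemize}
\item A triple $\{e_0,e_1,e_2\}$ gives the $s$-set $id(e_0)\cup id(e_1)\cup id(e_2)\cup\{\phi_0,\phi_1,\phi_2\}$.
\item An element $e$ of class $c$ that lies in $d$ triples gives $d$ $t$-sets: one \emph{real} copy $id(e)\cup\{\phi_c\}$, and $d-1$ \emph{spare} copies $id(e)\cup\{\phi_{c+1}\}$.
\end{itemize}
Real and spare copies are borrowed from the reduction to {\sc 4-Partition} in \cite{gj}.

The set of a triple contains $id(e)$ only if $e$ belongs to the triple. It can therefore only be composed of one copy of each of its three elements, with distinct flags. If the copy from class $c$ is spare, it uses $\phi_{c+1}$, so the copy from class $c+1$ is spare too. Hence the three copies are all real or all spare, and both options are valid. In a solution, the triples that receive real copies thus cover each element exactly once. Conversely, given an exact cover, we hand the real copies to its triples and the spare copies to the other triples. \qed
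\end{proof}

Our second problem asks for an ordering in which several resources are consumed no faster than at a given rate.

\begin{verse}
{\sc Forest Crafting}\\
{\bf Given:} A rooted forest $F$ with $M$ leaves, all on level $R$; an integer weight $w(v)\geq1$ for each node, equal to $1$ if $v$ has more than one child; a \emph{rate} $D\geq2$ and \emph{slacks} $S_1,\ldots,S_R\geq0$. All numbers are integers, written in unary.\\
{\bf Question:} Can the leaves be ordered $j_1,\ldots,j_M$ so that $L_r(p)\leq pD+S_r$ for all $r$ and $p$? Here $L_r(p)$ is the total weight of the nodes on level $r$ that have a descendant among $j_1,\ldots,j_p$.
\end{verse}

The total weight $W_r=L_r(M)$ of a level does not depend on the ordering. If $W_r>MD+S_r$, a reduction can just return a fixed negative instance, so we assume $W_r\leq MD+S_r$ throughout. When $F$ consists of disjoint paths, the problem is closely related to two-stage assembly scheduling \cite{potts} and to the stock size problem \cite{kellerer}.

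\begin{theorem}\label{thm:six}
A {\sc Set Crafting} instance can be transformed in polynomial time into an equivalent {\sc Forest Crafting} instance with $R=6$, $M=6qm$, $D=k+3$ and all slacks at most $6qD$.
\end{theorem}

\begin{proof}
Each of the $4m$ sets gives one tree of $F$. The tree starts with a path through levels $1,2,3$. For each letter $a$ in the set, we attach to the end of this path a path through levels $4,5,6$. Its leaf has \emph{letter} $a$, and it has \emph{sign} $\sigma=+1$ for an $s$-set and $\sigma=-1$ for a $t$-set. The weights and slacks are as follows.
\[
\begin{array}{l|c|c|c|c|c|c}
\text{level}&1&2&3&4&5&6\\\hline
s\text{-set}&6qD-3&3&1&D+1&D-a&D-(k+1-a)\\
t\text{-set}&1&2qD-1&1&D-1&D+a&D+(k+1-a)\\\hline
\text{slack}&(6q-1)D&(2q-1)D+2&0&1&0&0
\end{array}
\]
All weights are positive, only nodes on level $3$ branch, and $D\geq4$. The condition on level $3$ always holds, as $L_3(p)\leq p$. The conditions on levels $4,5,6$ say that every prefix of the ordering satisfies
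\begin{equation}\label{eq:pairs}
\sum\sigma\leq1,\qquad\sum\sigma a\geq0,\qquad\sum\sigma(k+1-a)\geq0 .
\end{equation}

Informally, each letter is written next to its complement $k+1-a$, so that (\ref{eq:pairs}) makes the leaves come in pairs with equal letters. Levels $1$ and $2$ stop us from starting new sets before the current ones are used up. We say that a prefix \emph{touches} a set if it contains one of its leaves.

\begin{lemma}
A solution to the {\sc Set Crafting} instance gives a valid ordering.
\end{lemma}

\begin{proof}
We go through $t_{\Pi(1)},\ldots,t_{\Pi(3m)}$. For each letter $a$ of $t_{\Pi(c)}$, we list the leaf with letter $a$ of $s_{\lceil c/3\rceil}$, followed by that of $t_{\Pi(c)}$. The sums in (\ref{eq:pairs}) vanish after each pair, and equal $1$, $a$ and $k+1-a$ halfway through a pair.

If $6q(i-1)<p\leq6qi$, the first $p$ leaves touch at most $i$ $s$-sets and $3i$ $t$-sets. Hence $L_1(p)\leq6qDi\leq pD+S_1$. If $2q(c-1)<p\leq2qc$, they touch at most $\lceil c/3\rceil$ $s$-sets and $c$ $t$-sets. Hence $L_2(p)\leq2qDc+2\leq pD+S_2$. \qed
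\end{proof}

\begin{lemma}
A valid ordering gives a solution to the {\sc Set Crafting} instance.
\end{lemma}

\begin{proof}
Adding the last two inequalities in (\ref{eq:pairs}) gives $\sum\sigma\geq0$. Together with the first, this makes the signs alternate, starting with $+1$. On a prefix of even length we have $\sum\sigma=0$, so the last two inequalities give $\sum\sigma a=0$. It follows that $j_{2c-1}$ and $j_{2c}$ have the same letter, for every $c$.

Let $p=6qi$. The first $p$ leaves include $3qi$ of each sign, so they touch at least $i$ $s$-sets and at least $3i$ $t$-sets. If they touched a further $s$-set, we would have
\[ L_1(p)\geq(i+1)(6qD-3)+3i=pD+6qD-3>pD+S_1 . \]
If they touched a further $t$-set, we would have
\[ L_2(p)\geq(3i+1)(2qD-1)+3i=pD+2qD-1>pD+S_2 . \]
Both strict inequalities use $D\geq4$. So exactly $i$ $s$-sets and $3i$ $t$-sets are touched. These sets have $p$ leaves in total, all of which must have been listed.

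Consequently, when we cut the ordering into blocks of length $6q$, each block consists of the leaves of one $s$-set and three $t$-sets. The pairing of equal letters shows that the $s$-set is the union of the $t$-sets. \qed
\end{proof}

The two lemmas give the equivalence, and the bounds can be read off from the construction. \qed
\end{proof}

We can do without branching if we allow either more levels or larger numbers.

\begin{theorem}\label{thm:paths}
Consider {\sc Forest Crafting} on forests that consist of disjoint paths.
\begin{enumerate}
\item[(a)] A {\sc Set Crafting} instance can be transformed in polynomial time into an equivalent such instance with $R=k+1$, $M=4m$, $D=4$ and all slacks at most $3$.
\item[(b)] The problem is NP-hard for $R=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), we create one path for each set. On a level $a\leq k$, which has slack $0$, the weight is $5$ for an $s$-set containing $a$, $3$ for a $t$-set containing $a$, and $4$ otherwise. On level $k+1$, which has slack $3$, an $s$-set has weight $1$ and a $t$-set has weight $5$.

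Think of a stock of letters, to which each $t$-set adds its letters and from which each $s$-set removes its letters. The first $k$ levels say that the stock of no letter becomes negative. The last level says that the stock never holds more than $3q$ letters. An $s$-set can therefore be listed only when it equals the whole stock, that is, when it is the disjoint union of the $t$-sets listed since the previous $s$-set. Conversely, a solution $\Pi$ gives a valid ordering if we list each $s$-set directly after its three $t$-sets.

For (b), we use {\sc 3-Partition}, which is strongly NP-hard \cite{gj}. We are given $3m$ integers strictly between $B/4$ and $B/2$ with sum $mB$, and must split them into $m$ groups of sum $B$. Add $m$ copies of $-B$ to the list and let $D=B+1$. For each number $v$, create a path with weights $D+v$ and $D-v$. Let $S_1=B$ and $S_2=0$. An ordering is valid exactly when all its prefix sums lie in $[0,B]$. A copy of $-B$ can then only be listed when the sum is $B$, so these copies cut the ordering into the required groups. Conversely, we may list each group followed by a copy of $-B$. \qed
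\end{proof}

\section{Lower Bounds for Bandwidth}

All our lower bounds come from the following reduction.

\begin{theorem}\label{thm:tree}
Given a {\sc Forest Crafting} instance, let $S=\max_rS_r$ and $b=S+2+(M+1)D$. We can construct in polynomial time a tree $T$, with $(R+7)b+1$ vertices and diameter $2R+9$, that has a $b$-layout if and only if the instance has a solution.

If $F$ consists of disjoint paths, then $T$ has a vertex $z$ such that each component of $T-z$ is a caterpillar built on a path of at most $R+4$ vertices.
\end{theorem}

\begin{proof}
Define \emph{deadlines} $d_p=S+1+pD$ for $0\leq p\leq M+1$, and note that $d_{M+1}=b-1$. The tree $T$ has root $z$, and the \emph{depth} of a vertex is its distance to $z$. We build $T$ from five kinds of parts.

\paragraph*{Wall.} We give $z$ a child $u$, which has $2b-1$ leaves as children. A vertex of degree $2b$ is a customary obstacle in reductions to {\sc Bandwidth} (see e.g.\ \cite{dregi}). The vertices created from now on form the \emph{main part}.

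\paragraph*{Forest.} The roots of $F$ become children of $z$, so that level $r$ has depth $r$. Each leaf $j$ of $F$ gets a child $j'$, which gets a child $j''$. We give $j''$ exactly $D$ children, the \emph{feet} of $j$. They have depth $R+3$.

\paragraph*{Guide Paths.} We attach to $z$ three paths $o_1,\ldots,o_{R+4}$, and $x_1,\ldots,x_{R+3}$, and $y_1,\ldots,y_{R+3}$. The index of each vertex is its depth.

\paragraph*{Hairs.} For $1\leq r\leq R$, we attach leaves called \emph{$r$-hairs} to vertices of depth $r+1$. A node $v$ on level $r$ with $w(v)>1$ has exactly one child in the parts above, and this child receives $w(v)-1$ of them. The vertex $x_{r+1}$ receives $S-S_r$, and $y_{r+1}$ receives $b-3-(S-S_r)-W_r$. The last number is nonnegative because $W_r\leq MD+S_r$.

\paragraph*{Padding.} We attach $2(b-M-3)$ \emph{loose} leaves to $o_{R+1}$. We also attach $b-3-MD$ leaves to $o_{R+2}$, $S$ leaves to $o_{R+3}$, $b-S-1$ leaves to $x_{R+3}$, and $b$ leaves to $o_{R+4}$. These numbers are nonnegative as $D\geq2$.

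\medskip
A vertex of the main part is \emph{firm} if it is neither a hair nor a loose leaf. Hairs and loose leaves have depth at most $R+2$, and every firm vertex has a descendant of depth at least $R+3$. The numbers were chosen to give the following counts.
\begin{enumerate}
\item[(C1)] For $r\leq R$, the firm vertices of depth $r$ and the $r$-hairs together number $b$.
\item[(C2)] The firm vertices of depths $R+1$ and $R+2$ and the loose leaves together number $2b$.
\item[(C3)] There are $b$ vertices at each of the depths $R+3$, $R+4$ and $R+5$.
\end{enumerate}

The counts will leave no choice of row to any vertex other than a loose leaf. In particular, a node $v$ on level $r$ occupies $w(v)$ positions of row $r$, together with its hairs. By $(\ast)$, none of these can be later than a leaf of $F$ below $v$. The feet force the $p^{\rm th}$ leaf to appear by time $d_p$, so row $r$ enforces the bound on $L_r(p)$. The path $x$ uses up the excess slack $S-S_r$, and the paths $o$ and $y$ fill the unused positions.

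\begin{lemma}\label{lem:if}
A valid ordering $j_1,\ldots,j_M$ gives a $b$-layout of $T$.
\end{lemma}

\begin{proof}
Put $z$ at position $0$, $u$ at $-b$, and the children of $u$ at the other positions of $[-2b,0]$. Each firm vertex goes in the row given by its depth, at the following time.
\begin{itemize}
\item Each $o_r$ gets time $0$, each $x_r$ gets time $d_0$, and each $y_r$ gets time $b-1$.
\item A node of $F$ gets time $d_p$, where $p$ is the least index such that $j_p$ is a descendant of it. The vertices $j_p'$ and $j_p''$ also get time $d_p$.
\item The feet of $j_p$ get times $d_p,\ldots,d_{p+1}-1$. The leaves of $o_{R+2}$ take the rest of row $R+3$.
\item The leaves of $o_{R+3}$ get times $1,\ldots,S$, and those of $x_{R+3}$ get times $d_0,\ldots,b-1$. The leaves of $o_{R+4}$ take all of row $R+5$.
\end{itemize}
These positions are distinct, and no firm vertex is earlier than a firm parent. By $(\ast)$, all edges between firm vertices have length at most $b$, as do the edges from $z$ to row $1$. The loose leaves take the free positions of rows $R+1$ and $R+2$. These are within distance $b$ of $o_{R+1}$, which is at position $(R+1)b$.

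It remains to place the $r$-hairs in row $r$, each no later than its parent. We sort them by the times of their parents, and give each in turn the earliest free time. This succeeds if, for each $p$, there is room in times $0,\ldots,d_p$ for the firm vertices placed there and for the hairs whose parent has time at most $d_p$. For $0\leq p\leq M$, with $L_r(0)=0$, the number of these vertices is
\[ 2+(S-S_r)+L_r(p)\leq S+2+pD=d_p+1 . \]
For $p=M+1$ their number is $b$, by (C1). \qed
\end{proof}

\begin{lemma}\label{lem:onlyif}
A $b$-layout of $T$ gives a valid ordering.
\end{lemma}

\begin{proof}
The vertex $u$ and its $2b$ neighbours fill an interval with $u$ at its centre. After reflecting and translating, we may assume that this interval is $[-2b,0]$ and that $z$ lies in $(-b,0]$. The children of $z$ in the main part then lie in $[1,b]$. No edge can jump over the interval, so the whole main part has positive positions. A vertex of depth $r$ has position at most $rb$.

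\begin{claim}
Every firm vertex of depth $r$ and every $r$-hair lies in row $r$. Each $o_r$ has time $0$.
\end{claim}

\begin{proof}
For $R+2\leq e\leq R+5$, exactly $eb$ vertices of the main part have depth at most $e$, by (C1)--(C3). They must fill the positions $1,\ldots,eb$. So for $e\geq R+3$, the vertices of depth $e$ fill row $e$. A firm vertex of depth $r\leq R+2$ has a descendant of depth $R+3$, whose position exceeds $(R+2)b$. Its own position therefore exceeds $(r-1)b$, and it lies in row $r$.

Position $(R+5)b$ holds a child of $o_{R+4}$. Hence each $o_r$ has position at least $rb$, and thus exactly $rb$. The loose leaves are within distance $b$ of position $(R+1)b$, and position $Rb$ is taken by $o_R$. So no loose leaf lies in the first $R$ rows.

The parent of an $r$-hair lies in row $r+1$, so the hair lies in row $r$ or beyond. For $r\leq R$, the first $r$ rows can therefore contain only firm vertices of depth at most $r$ and $r'$-hairs with $r'\leq r$. By (C1) there are exactly $rb$ such vertices. The rows are full, so they contain all of them. In particular, each $r$-hair lies in row $r$. \qed
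\end{proof}

By $(\ast)$, times do not decrease as we descend along firm vertices, and no hair is later than its parent.

\begin{claim}
Each $x_r$ has time at most $d_0$, and $y_{R+3}$ has time $b-1$.
\end{claim}

\begin{proof}
The $b-S-1$ children of $x_{R+3}$ lie in one row, and none is earlier than $x_{R+3}$. So $x_{R+3}$ has time at most $S+1=d_0$, and so does every $x_r$.

The vertex at time $b-1$ in row $R$ is a firm vertex or an $R$-hair. In both cases it has a firm neighbour $v$ of depth $R+1$. Then $v$ and all its firm descendants have time $b-1$. This excludes $v=o_{R+1}$ and $v=x_{R+1}$, which are earlier. It also excludes $v=j'$, because the $D\geq2$ feet of $j$ cannot share a position. Hence $v=y_{R+1}$. \qed
\end{proof}

Order the leaves of $F$ as $j_1,\ldots,j_M$ by increasing time of $j''$, and let $\tau$ be the time of $j_p''$. The feet of $j_p,\ldots,j_M$ lie in row $R+3$ at times between $\tau$ and $b-2$, since $y_{R+3}$ has time $b-1$. Therefore
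\[ \tau\leq b-1-(M-p+1)D=d_p . \]

Now fix $r\leq R$, and let $v$ be a node on level $r$ with a descendant among $j_1,\ldots,j_p$. Then $v$ has time at most $d_p$. If $w(v)>1$, the same holds for its only firm child, and hence for the $w(v)-1$ hairs created for $v$. This accounts for $L_r(p)$ vertices of row $r$ with time at most $d_p$. Further such vertices are $o_r$, $x_r$, and the $S-S_r$ hairs of $x_{r+1}$. We conclude that
\[ L_r(p)+2+(S-S_r)\leq d_p+1=S+2+pD, \]
which is the required inequality $L_r(p)\leq pD+S_r$. \qed
\end{proof}

The main part has $(R+5)b$ vertices, and $z$ and the wall add $2b+1$. The vertices of depth $R+5$ are all children of $o_{R+4}$, so a longest path joins one of them to a child of $x_{R+3}$ and has length $2R+9$. If $F$ consists of paths, each component of $T-z$ is a path with leaves attached, and the longest path needed is $o_1,\ldots,o_{R+4}$. \qed
\end{proof}

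\begin{theorem}\label{thm:main}
Unless SH fails, there is no $\epsilon>0$ for which {\sc Bandwidth} can be solved in $2^{O(N^{1-\epsilon})}$ time on $N$-vertex trees. This holds even for trees of diameter at most $21$, and even for trees of pathwidth at most $2$.
\end{theorem}

\begin{proof}
Take a formula of size $n$, and apply Theorems \ref{thm:set}, \ref{thm:six} and \ref{thm:tree}. We have $R=6$ and $b=O(qkm)$, so the tree has diameter $21$ and $N=O(n\log^2n)$ vertices.

If we use Theorem \ref{thm:paths}(a) in place of Theorem \ref{thm:six}, then $R=O(\log n)$ and $b=O(n)$, so $N=O(n\log n)$. In this case $T-z$ is a forest of caterpillars, so $T$ has pathwidth at most $2$.

In both cases, a $2^{O(N^{1-\epsilon})}$-time algorithm with $0<\epsilon<1$ would decide the formula in $2^{O(n^{1-\epsilon/2})}$ time. \qed
\end{proof}

\begin{theorem}\label{thm:np}
{\sc Bandwidth} is NP-complete on trees that simultaneously have treedepth at most $5$, pathwidth at most $2$ and diameter at most $13$.
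\end{theorem}

\begin{proof}
Membership in NP is clear. For hardness, combine Theorems \ref{thm:paths}(b) and \ref{thm:tree}, with $R=2$. The diameter is $13$, and each component of $T-z$ is a caterpillar built on a path of at most $6$ vertices. This gives the bound on the pathwidth. Such a path has treedepth at most $3$. The attached leaves cost one more level, and $z$ costs another. \qed
\end{proof}

\section{Graphs of Bounded Treedepth}

For trees of bounded diameter, the lower bound of Theorem \ref{thm:main} cannot be raised to $2^{\Omega(N)}$. To show this, we fill the positions in the order used by Cygan and Pilipczuk \cite{cp-faster}, and identify isomorphic partial solutions as in \cite{bnz,crafting}.

\begin{theorem}\label{thm:algo}
For every fixed $h$, {\sc Bandwidth} can be solved in $2^{o(N)}$ time on $N$-vertex graphs of treedepth at most $h$.
\end{theorem}

\begin{proof}
Components can be treated separately, so let $G$ be connected, and let $b\geq1$. Since $G$ has no path on $2^h$ vertices, a $b$-layout can exist only if $N-1\leq2^hb$. We may thus assume that the positions $1,\ldots,N$ lie in at most $2^h+1$ rows.

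Sort the positions by time, breaking ties by increasing row. By $(\ast)$, a position in row $r$ is within distance $b$ of a position that comes earlier in this order exactly when the latter lies in row $r-1$ or $r$. We fill the positions in this order. A \emph{state} records which vertices have been placed, and in which rows. If the next position lies in row $r$, an unplaced vertex may take it exactly when all its placed neighbours lie in rows $r-1$ and $r$. A $b$-layout exists if and only if we can reach a state in which all vertices are placed.

Compute an elimination tree of $G$ with at most $h$ levels. For fixed $h$, this takes polynomial time: try each root, and recurse on the components that remain. Given a state, label each vertex with its row (or a mark saying it is unplaced), and with the set of levels of the ancestors to which it is adjacent in $G$. The number $c$ of possible labels depends only on $h$.

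If two states give isomorphic labelled rooted trees, the isomorphism is an automorphism of $G$ that maps one state to the other. One of them can then be completed if and only if the other can. It therefore suffices to explore one state from each isomorphism class. Each state has at most $N$ successors, and a canonical form of a labelled rooted tree can be computed in polynomial time by sorting subtrees recursively.

It remains to count the classes. (Sharp estimates for unlabelled trees are given in \cite{pach}; a rough one is enough here.) Let $a_i(n)$ be the number of isomorphism classes of such labelled rooted trees with $n$ nodes and at most $i$ levels, and let $A_i(\xi)=\sum_na_i(n)\xi^n$. Then $A_1(\xi)=c\xi$. A tree is a labelled root with a multiset of subtrees, so for $0<\xi<1$,
\[ A_{i+1}(\xi)=c\xi\prod_{n\geq1}(1-\xi^n)^{-a_i(n)}\leq c\xi\exp\Bigl(\frac{A_i(\xi)}{1-\xi}\Bigr), \]
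where we used $-\ln(1-\xi^n)\leq\xi^n/(1-\xi)$. By induction, $A_h(\xi)$ is finite for every $0<\xi<1$. Since $a_h(N)\leq A_h(\xi)\,\xi^{-N}$ and $\xi$ may be arbitrarily close to $1$, we get $a_h(N)=2^{o(N)}$. \qed
\end{proof}

\section{Conclusions}

Under SH, computing the bandwidth of a tree takes $2^{N^{1-o(1)}}$ time, so the problem has no square root behaviour on planar graphs. This is already so for trees of diameter $21$, where $2^{o(N)}$ time is also sufficient. Bounded treedepth does not give a polynomial-time algorithm unless $\mathrm{P}=\mathrm{NP}$.

Some cases remain open. On trees, {\sc Bandwidth} is polynomial up to diameter $4$ \cite{bilinski} and NP-complete from diameter $13$, and we do not know where the threshold lies. Our trees have vertices of large degree, and we have not proved the bound of Theorem \ref{thm:main} for trees of maximum degree $3$. Finally, Theorem \ref{thm:algo} relies on there being few trees of bounded height, and we do not know whether $2^{o(N)}$ time suffices for all trees.

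\end{document}
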